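# Post-Newtonian templates for eccentric, precessing binary black-hole inspirals: horizon absorption through 4PN order in the phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horizon absorption enters the phase of a spinning binary black hole at 2.5 post-Newtonian (PN) order. For comparable masses, its effect on an inspiral that is both eccentric and precessing has been known only at that order. We obtain the next two orders, in closed form, for arbitrary masses and spin vectors, including the secular change of both. The 3.5PN evolution equations are exact in the eccentricity $e$. So are the 4PN equations for aligned spins; for tilted spins they omit a term of $O(e^4)$. We construct TaylorT1, TaylorT4 and TaylorF2 templates from them. The TaylorF2 phase extends the 3.5PN result of Isoyama and Nakano to a tilted spin and to $O(e^2)$, and corrects its secular term.

## 1. Introduction and Summary

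### 1.1 Goals and motivations

A black hole (BH) in a binary exchanges energy and angular momentum with the orbit through its horizon [1,2]. Isoyama and Nakano [3] built 3.5PN templates that include this exchange and the resulting drift of the masses and spins. They assumed circular orbits and aligned spins, and named precession as the first limitation of their work. Later results go in four directions.

- For circular orbits and aligned spins, Saketh et al. [4] reached 4PN order; see also [5].
- For eccentric orbits and aligned spins, the leading order was found in [6]. Chiaramello and Gamba [7] gave the instantaneous fluxes to relative 1.5PN order.
- For a test mass, generic orbits are known to high order [8,9].
- For comparable masses with both eccentricity and precession, Álvaro-Díaz and Morras [10] obtained the leading, 2.5PN, effect.

Our goal is to bring the last and most general case to 4PN order. With aligned spins, the orbital evolution could be extracted from [7] by the conservation laws. With tilted spins, the rates of change of the masses and spin magnitudes no longer determine the orbit. We therefore compute the back-reaction directly in action variables, adapting the flux-balance formulae for extreme mass ratios [11] and the first law of binary mechanics [12].

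### 1.2 Generation of the waveforms

We set $G=c=1$, $M=m_1+m_2$, $X_i=m_i/M$ and $\nu=X_1X_2$. The spins $\boldsymbol S_i$ and the orbital angular momentum $\boldsymbol L=L\boldsymbol\ell$ are canonical (Newton–Wigner) variables. The orbit is labelled by the actions $I=L+J_r$ and $L$, where $J_r$ is the radial action. They are conjugate to the mean anomaly $l$ and the periastron angle $g$. All of these are mean elements.

We display the absorption by BH 1, and write
$$X=X_1,\qquad \boldsymbol S_1=m_1^2\chi\,\boldsymbol s,\qquad |\boldsymbol s|=1,\qquad Y=\boldsymbol s\cdot\boldsymbol\ell .$$
The contribution of BH 2 follows by exchanging labels. With $\boldsymbol a_i=\boldsymbol S_i/(Mm_i)$, define
$$\boldsymbol a=\boldsymbol a_1+\boldsymbol a_2,\quad \boldsymbol d=X_2\boldsymbol a_1+X_1\boldsymbol a_2,\quad \boldsymbol\Sigma=2\boldsymbol a-\tfrac12\boldsymbol d,\quad \boldsymbol b=\tfrac23\boldsymbol a_1+\boldsymbol a_2,\quad \boldsymbol q=\boldsymbol b+\tfrac12\boldsymbol d .$$
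For any vector $\boldsymbol p$ we put $p_\ell=\boldsymbol p\cdot\boldsymbol\ell$, $\boldsymbol p_\perp=\boldsymbol p-p_\ell\boldsymbol\ell$ and $p_*=\boldsymbol p_\perp\cdot\boldsymbol s$.

The PN parameter $v$ and the eccentricity $e$ are defined by the actions:
$$v=\frac{m_1m_2}{L},\qquad \frac LI=j\left\{1+(1-j)\left[3v^2-(3+2j)\Sigma_\ell v^3\right]\right\},\qquad j=\sqrt{1-e^2}. \tag{1.1}$$

Let $w=1+e\cos f$. A prime denotes $d/df$, and an overbar the average over $f$. The eccentricity enters through the polynomials
$$U_k=\overline{w^k}=\sum_n\binom k{2n}\binom{2n}n\left(\frac e2\right)^{2n},\qquad W_k=\overline{w^kw'^2}=\frac{U_{k+2}-U_{k+1}}{k+1}.$$

With $\kappa=\sqrt{1-\chi^2}$ and $B_m=\operatorname{Im}\psi(3+im\chi/\kappa)$, where $\psi$ is the digamma function, the horizon is described by
$$\begin{aligned}
g_m&=m\chi(\kappa^2+m^2\chi^2)(4\kappa^2+m^2\chi^2),\\
h_m&=2(1+\kappa)(4\kappa^4+15m^2\chi^2\kappa^2+5m^4\chi^4)+g_m\left(4B_m-\tfrac23m\chi\right).
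\end{aligned}\tag{1.2}$$
The tilt enters through
$$\begin{aligned}
\gamma_2&=\chi Y(8+9\chi^2+15\chi^2Y^2),&\quad \gamma_1&=\chi Y(4+27\chi^2-30\chi^2Y^2),\\
\xi_1&=\chi(8+9\chi^2+45\chi^2Y^2),&\quad \xi_2&=\tfrac12\chi(16+33\chi^2+15\chi^2Y^2),
\end{aligned}$$
$$\begin{aligned}
\eta_2&=\tfrac18(1+6Y^2+Y^4)h_2+\tfrac12(1-Y^4)h_1+\tfrac38(1-Y^2)^2h_0,\\
\eta_0&=\tfrac34(1-Y^2)^2h_2+3Y^2(1-Y^2)h_1+\tfrac14(1-3Y^2)^2h_0 .
\end{aligned}$$

### 1.3 Results 1: the secular equations

Let $K=X^3\nu^2/5$. Averaged over $l$ and $g$, absorption changes the actions at the rates
$$\begin{aligned}
\dot L_{\rm H}&=MKv^{12}j^3\left[\gamma_2U_4+v^2\mathcal L_2+v^3\mathcal L_3+O(v^4)\right],\\
\dot I_{\rm H}&=MKv^{12}\left[\gamma_2U_6+v^2\mathcal I_2+v^3\mathcal I_3+O(v^4)\right].
\end{aligned}\tag{1.3}$$
The coefficients that enter the phase at 3.5PN order are
$$\begin{aligned}
\mathcal L_2={}&\gamma_2\Big\{\left[36-\tfrac12(31-6X+7X^2)j^2\right]U_4-(4-3X^2)U_5+2U_6-3X^2W_4\Big\}+2\gamma_1U_6,\\
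\mathcal I_2={}&\gamma_2\Big\{\left[39-\tfrac12(27-10X+7X^2)j^2\right]U_6-\tfrac12(15+2X-7X^2)U_7\\
&\quad+2U_8-3W_6-\tfrac12(3+2X+X^2)j^3U_4\Big\}+2\gamma_1U_8 .
\end{aligned}\tag{1.4}$$
Those at 4PN order are
$$\begin{aligned}
\mathcal L_3={}&(C-2X\eta_2)U_6+\gamma_2\Sigma_\ell\left[4U_5-(36-14j^2)U_4\right]+\tfrac14X_2\xi_1a_*(4U_5-U_4),\\
\mathcal I_3={}&(C-2X\eta_2)U_8+\left[6\gamma_2q_\ell+3\xi_2q_*-\tfrac32X(3\eta_2+\eta_0)\right]W_6\\
&+\gamma_2\Sigma_\ell\left[7U_7-(39-12j^2)U_6+2j^3U_4\right]\\
&+\left[X_2\gamma_2a_\ell+\tfrac14\xi_2(2\Sigma_*-X_2a_*)\right](U_7-j^3U_4)\\
&+\tfrac14X_2a_*\left[\xi_1(4U_7-U_6)-6\xi_2W_5\right],
\end{aligned}\tag{1.5}$$
with
$$C=\gamma_2(3d_\ell-4b_\ell)-4\gamma_1b_\ell+(2\xi_1+3\xi_2)b_*-\tfrac12\xi_1d_* .$$
Equation (1.5) omits a term of $O(e^4)$ that is linear in $a_{1*}$ and $a_{2*}$ (section 3.4). That term vanishes for aligned spins.

The remaining rates are needed only at leading order, where they are known [10]:
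$$\dot m_1=-Kv^{15}j^3\gamma_2U_6,\qquad \boldsymbol T_1=-MKv^{12}j^3U_4\left(\gamma_2\boldsymbol\ell+\tfrac12\xi_2\boldsymbol s_\perp\right),\qquad \dot{\boldsymbol\ell}_{\rm H}=-\frac{\boldsymbol T_{1\perp}}{L}. \tag{1.6}$$
Here $\boldsymbol T_1$ is the dissipative torque on $\boldsymbol S_1$.

### 1.4 Results 2: the frequency-domain phase

Suppose that only BH 1 spins, with any tilt, or that both spins are aligned. Let $V=(\pi Mf_{\rm GW})^{1/3}$. Let $e_{\rm N}^2\propto V^{-19/3}$ be the Newtonian power law for the squared eccentricity; its amplitude is a parameter of the binary.

Through 3.5PN order and $O(e_{\rm N}^2)$, BH 1 adds the following to the phase of the dominant harmonic in the co-precessing frame:
$$\begin{aligned}
\Psi_{\rm H}=\frac{3X^3}{128\nu}\bigg\{&-\frac5{36}\gamma_2(1+3\ln V)-V^2\left[\frac{5(1177+2547X-726X^2)}{2688}\gamma_2+\frac54\gamma_1\right]\\
&-\frac{16}{133}\gamma_2e_{\rm N}^2+V^2e_{\rm N}^2\left[\frac{15382018-55831916X+17701481X^2}{32288256}\gamma_2-\frac{115}{8008}\gamma_1\right]\bigg\}.
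\end{aligned}\tag{1.7}$$
The drift of the mass and spin is included. The parameters in (1.7) are the integration constants defined in section 4.3.

*In summary:*

1. Equations (1.3)–(1.6) give the absorption terms of a generic inspiral at two orders beyond [10].
2. The corrections are substantial. For $X\to1$ and $Y=1$, the next-order term raises the horizon-driven growth rate of a small eccentricity by a fraction between $5.7V^2$ and $7.1V^2$.
3. For a spin in the orbital plane, the 2.5PN and 3.5PN terms in (1.3) vanish, and (1.5) is the leading effect.

*A note on limitations.* We use the linear-response worldline description of a BH [4,13] and formal PN perturbation theory. We assume that the periastron advance is not in resonance with the spin precession. We have not determined the $O(e^4)$ term just mentioned, and we compute no matches.

Section 2 collects the PN inputs, and section 3 derives (1.3)–(1.6). Section 4 builds the templates, and section 5 compares them with known limits. From here on we set $M=1$, except where it is varied.

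## 2. The PN approximants

### 2.1 The conservative dynamics

Let $\boldsymbol r=r\boldsymbol n$ point from BH 2 to BH 1, and let $\boldsymbol\lambda=\boldsymbol\ell\times\boldsymbol n$. We need the 1PN Hamiltonian and the leading spin terms [14],
$$H_S=\frac{\boldsymbol L\cdot\boldsymbol\Sigma}{r^3}+\frac{\nu}{2r^3}\left[3(\boldsymbol n\cdot\boldsymbol a)^2-\boldsymbol a^2\right].$$
The frame carried by BH 1 rotates at the rate $\partial H/\partial\boldsymbol S_1$. Its proper time $\tau$ advances at the rate $z=\partial H/\partial m_1$ [12]. Explicitly,
$$\frac{\partial H}{\partial\boldsymbol S_1}=\frac{c\,\boldsymbol\ell}{vr^3}+\frac{X_2}{r^3}\left[3\boldsymbol n(\boldsymbol n\cdot\boldsymbol a)-\boldsymbol a\right],\qquad z=1-\tfrac12X_2^2\dot{\boldsymbol r}^2-\frac{X_2}r, \tag{2.1}$$
where $c=X_2(3+X)/2$. The spin-spin term perturbs the orbit only at $O(v^4)$. It turns the BH frame by $O(v^3)$ per orbit, however, so it must be kept in (2.1).

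Through $O(v^3)$ the triad $(\boldsymbol n,\boldsymbol\lambda,\boldsymbol\ell)$ rotates at the rate $\dot\phi\,\boldsymbol\ell+\boldsymbol\Sigma/r^3$. With $\mathcal E=(H-M)/\nu$, the motion obeys [14]
$$\begin{aligned}
\dot r^2={}&2\mathcal E+3(3\nu-1)\mathcal E^2+\frac{2+(14\nu-12)\mathcal E}{r}\\
&-\frac{1+2(3\nu-1)\mathcal E+(10-5\nu)v^2}{v^2r^2}+\frac{8-3\nu-2v\Sigma_\ell}{v^2r^3},\\
\dot\phi={}&\frac1{vr^2}\left[1+(3\nu-1)\mathcal E-\frac{4-2\nu}r\right].
\end{aligned}$$
In terms of $\rho=L/I$, and including the averaged spin-spin term,
$$\mathcal E=-\tfrac12v^2\rho^2\left[1+6v^2\rho-\tfrac14(15-\nu)v^2\rho^2\right]+\Sigma_\ell v^5\rho^3+\tfrac14v^6\rho^3(\boldsymbol a^2-3a_\ell^2). \tag{2.2}$$

The shift $r=\tilde r+\nu/2-v\Sigma_\ell$ makes $(d\tilde r^{-1}/d\phi)^2$ quadratic in $1/\tilde r$. Its solution is
$$\frac1{\tilde r}=v^2w\left\{1+v^2\left[6-\tfrac12(4-\nu)j^2\right]-\Sigma_\ell v^3(6-2j^2)\right\},\qquad d\phi=(1+k)\,df, \tag{2.3}$$
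with $k=3v^2-3\Sigma_\ell v^3$ and with $e$ as in (1.1). Time averages become
$$\langle F\rangle=j^3\,\overline{Fw^{-2}\left\{1+\left[(4-\nu)v^2-2\Sigma_\ell v^3\right](w-j^2)\right\}}. \tag{2.4}$$
At Newtonian order, $\dot r=-vw'$, $u\equiv r\dot\phi=vw$, and the radial frequency is $\Omega_r=v^3j^3$.

### 2.2 The response of the horizon

Put $\varpi=2m_1\omega$ and $y=(1+\kappa)\varpi-m\chi$. The absorption probability of the quadrupolar spheroidal mode [15], expanded for small $\varpi>0$, is
$$\Gamma_m=\frac{\varpi^5}{450}\,y(\kappa^2+y^2)(4\kappa^2+y^2)\left[1+\pi\varpi-2\varpi B_m+\tfrac59m\chi\varpi+O(\varpi^2)\right]. \tag{2.5}$$
The term $\pi\varpi$ is the far-zone tail. It describes propagation and is not part of the local response. We match (2.5) to the worldline theory as Saketh et al. [4] do, in a form suited to averaging.

Let $Z_{ab}=\mathcal E_{ab}+i\mathcal B_{ab}$ combine the electric and magnetic tidal tensors, and let $Z_m$ be its orthonormal components about $\boldsymbol s$. A spherical quadrupole wave brings in the power $5|Z_m|^2/(16\omega^4)$.

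First-order perturbation of the angular Teukolsky equation gives
$${}_{-2}S_{2m}(\vartheta)={}_{-2}Y_{2m}(\vartheta)\left[1+\tfrac23m_1\chi\omega\left(\cos\vartheta-\tfrac13m\right)\right].$$
On a plane wave, $\omega\cos\vartheta$ acts as $-i\boldsymbol s\cdot\nabla$. The amplitude of the spheroidal mode is therefore
$$\left(1-\tfrac19m\chi\varpi\right)Z_m\!\left(\boldsymbol x_1-\tfrac23i\,\boldsymbol a_1\right).$$
The complex displacement accounts for the quadrupole–octupole mixing found in [4]. From now on $Z$ is evaluated at the displaced point.

Multiplying by (2.5) and dividing by $\omega$, we find that quanta are absorbed at the rate
$$\frac{m_1^5}{45}\left(-g_m+m_1\omega h_m\right)|Z_m(\omega)|^2 . \tag{2.6}$$
Negative frequencies, which describe the opposite helicity, obey the same formula by reflection symmetry. Corrections to (2.6), including absorption in the octupole mode, are of relative order $v^4$ in a binary.

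### 2.3 The tidal field

Write $Z=-3m_2(\zeta_E+i\zeta_B)$. Products of vectors below are symmetric and trace-free. We use the tensors
$$\mathsf P=\boldsymbol{nn},\quad \mathsf Q=2\boldsymbol{n\lambda},\quad \mathsf F=2\boldsymbol{n\ell},\quad \mathsf G=2\boldsymbol{\lambda\ell},\quad \mathsf N=\boldsymbol{\ell\ell}.$$
The 1PN electric field is [16]
$$\zeta_E=r^{-3}\left\{\left[1+2u^2-\tfrac32X^2\dot r^2-\frac{6-X}{2r}\right]\boldsymbol{nn}+u^2\boldsymbol{\lambda\lambda}-(1-X^2)\dot ru\,\boldsymbol{n\lambda}\right\}.$$
Its part that rotates about $\boldsymbol\ell$ has amplitude $\mathcal A$ and leads $\boldsymbol n$ by an angle $\delta$. Using (2.3),
$$\begin{aligned}
\mathcal A^2={}&v^{12}w^6\Big\{1+v^2\left[36-3(4-\nu)j^2-(6+2X-3X^2)w+2w^2-3X^2w'^2\right]\\
&\qquad\quad-\Sigma_\ell v^3(36-12j^2-6w)\Big\},\\
\delta={}&\tfrac12(1-X^2)v^2ww' .
\end{aligned}\tag{2.7}$$

For covariant worldlines, the explicit spin terms through $O(v^3)$ come from linearized gravity, since nonlinear spin terms are $O(v^5)$. The linearized Kerr field is that of a point mass displaced by $i\boldsymbol a_2$ [17]. The covariant separation is $\boldsymbol r-\frac12\dot{\boldsymbol r}\times\boldsymbol d$. Hence, to first order in the velocity,
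$$\zeta_E+i\zeta_B=\frac{(\boldsymbol R-i\dot{\boldsymbol r}\times\boldsymbol R)(\boldsymbol R-i\dot{\boldsymbol r}\times\boldsymbol R)}{(\boldsymbol R\cdot\boldsymbol R)^{5/2}},\qquad \boldsymbol R=\boldsymbol r-\tfrac12\dot{\boldsymbol r}\times\boldsymbol d-i\boldsymbol b .$$
Expanding to first order in the spins gives the magnetic field and the spin part of the electric field:
$$\begin{aligned}
\zeta_B&=v^7w^4\left[\mathsf F+v\left(3b_n\mathsf P-b_\lambda\mathsf Q-b_\ell\mathsf F\right)\right],\\
\zeta_E^{S}&=v^9w^4\Big\{w\left(\tfrac32d_\ell-2b_\ell\right)\mathsf P-w'q_\ell\mathsf Q+2wb_\ell\mathsf N+\left[w\left(\tfrac12d_n-3b_n\right)+w'q_\lambda\right]\mathsf F+wb_\lambda\mathsf G\Big\}.
\end{aligned}\tag{2.8}$$

## 3. The adiabatic approximation with absorption

### 3.1 The balance law for the actions

We treat $m_1$ as the momentum conjugate to $\tau$, and $\boldsymbol S_1$ as the generator of rotations of the BH frame. The induced moments $Q(\tau)$ add to the Hamiltonian the term
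$$H_{\rm int}=-z\operatorname{Re}\big(Q(\tau),Z\big),$$
where $(A,B)=A^*_{ab}B_{ab}$ is evaluated in the BH frame. Hamilton's equations are taken at fixed $Q(\tau)$, which is then replaced by the response to $Z$.

Let $J$ be $I$ or $L$, with conjugate angle $\theta$. Then
$$\dot J=\operatorname{Re}\big(Q,\partial_\theta(zZ)\big)+z\,\partial_\theta\tau\,\operatorname{Re}(dQ/d\tau,Z).$$
Since $\partial_\theta z=d(\partial_\theta\tau)/dt$, an integration by parts gives
$$\langle\dot J\rangle=\big\langle z\operatorname{Re}(Q,DZ)\big\rangle,\qquad D=\partial_\theta-(\partial_\theta\tau)\frac d{d\tau}. \tag{3.1}$$
Thus $D$ is the angle derivative at fixed proper time. In the same way, $\langle\dot m_1\rangle=-\langle\operatorname{Re}(Q,\dot Z)\rangle$.

The Hermitian part of the response contributes only a total derivative. The anti-Hermitian part is fixed by (2.6):
$$Q=-\frac{m_1^5}{45}\left(i\mathcal G+m_1\mathcal H\frac d{d\tau}\right)Z ,$$
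where $\mathcal G$ and $\mathcal H$ multiply $Z_m$ by $g_m$ and $h_m$. With $[A,B]\equiv(A,i\mathcal GB)$, equation (3.1) becomes
$$\langle\dot J\rangle=K\Big\langle z\left\{[\zeta_E,D\zeta_E]+[\zeta_B,D\zeta_B]-X(\dot\zeta_E,\mathcal HD\zeta_E)\right\}\Big\rangle . \tag{3.2}$$

For $J=L$ we have $D=\partial_g$. For $J=I$ we have $\partial_l\tau=(z-\langle z\rangle)/\Omega_r$, so that $zD=\langle z\rangle\partial_l+O(v^4)$.

The bracket is antisymmetric. A small change $\zeta^{(1)}$ of the field therefore changes $\langle[\zeta,\partial_\theta\zeta]\rangle$ by
$$2\left\langle[\zeta^{(1)},\partial_\theta\zeta]\right\rangle . \tag{3.3}$$

### 3.2 The average over the periastron

Split $\mathcal G$ into $g_2/2$ times the rotation generator about $\boldsymbol s$, plus a remainder acting on $m=\pm1$. With $\beta=2g_1-g_2=-30\chi^3$, this gives
$$[A,B]=g_2\,s_a\epsilon_{abc}A_{bd}B_{cd}+\beta\,\boldsymbol s\cdot(A\boldsymbol s\times B\boldsymbol s).$$
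On the basis tensors,
$$\begin{aligned}
{}[\mathsf P,\mathsf Q]&=Y(g_2+\beta s_n^2),&\quad [\mathsf F,\mathsf P]&=s_\lambda(g_2+\beta s_n^2),\\
[\mathsf F,\mathsf G]&=Y\{g_2+\beta(2Y^2-1)\},&\quad [\mathsf P,\mathsf G]&=\beta s_n(Y^2-s_\lambda^2),\\
[\mathsf Q,\mathsf F]&=s_n\{g_2+\beta(s_n^2-s_\lambda^2-Y^2)\},&\quad [\mathsf G,\mathsf Q]&=s_\lambda\{g_2-\beta(s_n^2-s_\lambda^2+Y^2)\}.
\end{aligned}$$
Averaging over $g$, which we denote by an arrow, gives for any fixed vector $\boldsymbol p$
$$\begin{gathered}
{}[\mathsf P,\mathsf Q]\to\gamma_2,\qquad[\mathsf F,\mathsf G]\to2\gamma_1,\qquad[\mathsf N,\mathsf P]\to0,\qquad[\mathsf N,\mathsf Q]\to0,\\
p_n[\mathsf Q,\mathsf F]\to\tfrac12\xi_1p_*,\qquad p_\lambda[\mathsf G,\mathsf Q]\to\tfrac12\xi_1p_*,\\
p_\lambda[\mathsf F,\mathsf P]\to\tfrac12\xi_2p_*,\qquad p_n[\mathsf P,\mathsf G]\to\tfrac12(\xi_2-\xi_1)p_* .
\end{gathered}\tag{3.4}$$
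The other pairings are proportional to $\boldsymbol\ell\cdot(\boldsymbol s\times\boldsymbol p)$. Below they always multiply odd functions of $f$, and so drop out.

A rotation of the triad through $\boldsymbol p$ changes $\mathsf P$ by $p_\ell\mathsf Q-p_\lambda\mathsf F$. Its bracket with $\mathsf P$ averages to
$$[\mathsf P,\,p_\ell\mathsf Q-p_\lambda\mathsf F]\to\gamma_2p_\ell+\tfrac12\xi_2p_* . \tag{3.5}$$

### 3.3 Evaluation of the rates

There are four contributions through $O(v^3)$. Let $\mathcal L$ and $\mathcal I$ denote the square brackets in (1.3).

**(i) The orbit and the spinless field.** The operator $\Omega_r\partial_l$ is $d/dt$ with the secular precessions removed. Keep for now only the $g$-independent part of (2.1). Then $\Omega_r\partial_l$ rotates the triad relative to the BH frame at the rate
$$(\dot\phi-k\Omega_r)\boldsymbol\ell+\left(r^{-3}-\langle r^{-3}\rangle\right)\boldsymbol\Delta,\qquad \boldsymbol\Delta=\boldsymbol\Sigma-\frac cv\boldsymbol\ell+X_2\left(a_\ell\boldsymbol\ell-\tfrac12\boldsymbol a_\perp\right).$$
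These terms also make $Y$ oscillate at $O(v^3)$. That oscillation is odd in $f$ and does not contribute.

We use (3.4), (3.5) and the Newtonian relation $r^{-3}dt=v^3w\,df$. The result is
$$\begin{aligned}
\mathcal L^{\rm(i)}={}&\frac{\gamma_2\langle z\mathcal A^2\rangle}{v^{12}j^3}+2\gamma_1v^2U_6,\\
\mathcal I^{\rm(i)}={}&\frac{\gamma_2}{v^{12}}\left[\langle z\rangle\,\overline{\mathcal A^2(1+k+\delta')}-k\langle\mathcal A^2\rangle\right]+2\gamma_1v^2U_8\\
&+v^3(U_7-j^3U_4)\left(\gamma_2\Delta_\ell+\tfrac12\xi_2\Delta_*\right).
\end{aligned}$$
Now insert (2.4) and (2.7), together with
$$z=1-v^2\left[X_2(1+X_2)w-\tfrac12X_2^2j^2\right],\qquad\langle w\rangle=j^2,\qquad\overline{w^6(ww')'}=-6W_6 .$$
The $O(v^2)$ terms are (1.4). The $O(v^3)$ terms are those of (1.5) that contain $\Sigma_\ell$ or $U_7-j^3U_4$.

**(ii) The spin terms in the field.** Apply (3.3) to (2.8). The unperturbed derivatives are
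$$\partial\zeta_E=v^6w^3\left(\mathsf Q+3\frac{w'}w\mathsf P\right),\qquad \partial\zeta_B=v^7w^4\left(\mathsf G+4\frac{w'}w\mathsf F\right).$$
For $\mathcal I$ the derivative is $\partial_f$, and the average is over $f$. For $\mathcal L$ it is $\partial_g$, the $w'/w$ terms are absent, and the average carries the weight $w^{-2}$.

By (3.4), the $\mathsf Q$ term and the $\mathsf G$ term give $v^3w^8$ times, respectively,
$$\gamma_2(3d_\ell-4b_\ell)+\xi_1\left(4b_*-\tfrac12d_*\right)\qquad\text{and}\qquad-4\gamma_1b_\ell+(3\xi_2-2\xi_1)b_* .$$
Their sum is $C$. The $\mathsf P$ term gives $v^3w^6w'^2(6\gamma_2q_\ell+3\xi_2q_*)$, and the $\mathsf F$ term is odd in $f$. Hence
$$\mathcal L^{\rm(ii)}=v^3CU_6,\qquad\mathcal I^{\rm(ii)}=v^3\left[CU_8+(6\gamma_2q_\ell+3\xi_2q_*)W_6\right].$$

**(iii) The nutation of the BH frame.** The $g$-dependent part of (2.1) is $\frac32X_2r^{-3}(a_n\boldsymbol n-a_\lambda\boldsymbol\lambda)$. Its time integral is a periodic rotation vector $\boldsymbol\vartheta$, with
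$$\vartheta_n=\tfrac14X_2v^3\left[2w'a_n-(4w-1)a_\lambda\right],\qquad\vartheta_\lambda=-\tfrac14X_2v^3\left[(4w-1)a_n+2w'a_\lambda\right].$$
This choice of integration constant completes the definition of the mean spin direction. In the BH frame the field changes by $v^6w^3\vartheta_\lambda\mathsf F$. Equations (3.3) and (3.4) give
$$\mathcal L^{\rm(iii)}=\tfrac14X_2v^3a_*\xi_1(4U_5-U_4),\qquad\mathcal I^{\rm(iii)}=\tfrac14X_2v^3a_*\left[\xi_1(4U_7-U_6)-6\xi_2W_5\right].$$

**(iv) The frequency dependence of the response.** The Newtonian field suffices here. The components of $\mathsf P$ about $\boldsymbol\ell$ have squared moduli $\frac14,\frac16,\frac14$ for $m'=2,0,-2$. The average over $g$ keeps only the diagonal elements of $\mathcal H$. These are $\sum_mh_m|d^2_{mm'}|^2=\eta_{|m'|}$, where $d^2_{mm'}$ is the Wigner matrix of the tilt. Therefore
$$\mathcal L^{\rm(iv)}=-2Xv^3\eta_2U_6,\qquad\mathcal I^{\rm(iv)}=-Xv^3\left[2\eta_2U_8+\tfrac32(3\eta_2+\eta_0)W_6\right].$$

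The sum of (i)–(iv) is (1.3)–(1.5).

The torque in (1.6) follows from (3.5) by rotating the BH frame. The rate $\dot{\boldsymbol\ell}_{\rm H}$ follows from conservation of total angular momentum. Finally, $\dot m_1=-\Omega_r\dot I_{\rm H}$ at leading order.

### 3.4 The long-period term

The orbit-averaged Hamiltonian first depends on $g$ at 3PN order. The terms concerned are quadratic in the in-plane spins and proportional to $e^2\exp(\pm2ig)$. Removing them requires a division by the 1PN precession frequencies, as in satellite theory [18].

This adds to $\boldsymbol\vartheta$ an $f$-independent second harmonic in $g$, of size $v^3e^2|\boldsymbol a_{i\perp}|$. In (3.3), the average over $g$ then leaves a factor $\exp(\pm2if)$, whose average against the eccentricity weights is $O(e^2)$. The contribution to (1.5) is thus $O(e^4)$ and linear in $a_{1*}$ and $a_{2*}$. It does not affect (1.4), aligned spins, or the terms of (1.5) through $e^2$.

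## 4. The PN template families

### 4.1 TaylorT1

Take any adiabatic model without absorption that includes the spin terms through 2PN order. Evaluate it with the instantaneous masses and spins, and add (1.3) and (1.6) for each BH. The phases obey
$$\dot l=\frac{\partial H}{\partial I},\qquad\dot g=\frac{\partial H}{\partial L},$$
with the derivatives taken at fixed $\boldsymbol\ell\cdot\boldsymbol S_i$. If the model evolves other orbital elements, their absorption terms follow from the chain rule in $(I,L,m_i,\boldsymbol S_i,\boldsymbol\ell)$.

Over a radiation-reaction time, absorption changes the actions, the spins, $\boldsymbol\ell$ and the masses by relative amounts $v^5$, $v^4$, $v^5$ and $v^7$. The spins and $\boldsymbol\ell$ enter the phase with a further factor $v^3$.

Consequently the $O(v^4)$ errors in (1.3) and the relative $O(v^2)$ errors in (1.6) first affect the phase at 4.5PN order. The induced moments alter the flux at infinity only from 5PN order. The template therefore contains all absorption terms through 4PN order, apart from that of section 3.4.

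### 4.2 TaylorT4

For small eccentricity put $\varepsilon=2J_r/L$, so that $e^2=\varepsilon(1+3v^2+\dots)$. Let $\Omega=\dot l+\dot g$ and $V=(\bar M\Omega)^{1/3}$, where $\bar M$ is a constant reference mass. From (2.2),
$$\begin{aligned}
\ln\Omega={}&\ln\frac{v^3}M-\tfrac32\varepsilon+\tfrac12v^2\left[9+\nu+(6-\nu)\varepsilon\right]\\
&-\Sigma_\ell v^3\left(5-\tfrac32\varepsilon\right)-\tfrac32v^4(\boldsymbol a^2-3a_\ell^2),
\end{aligned}\tag{4.1}$$
where the last term is needed only at $\varepsilon=0$. Through relative 1PN order, (1.3) reads
$$\begin{aligned}
\frac{\dot L_{\rm H}}{Kv^{12}}&=\gamma_2\left(1+\tfrac32\varepsilon\right)+\tfrac14v^2\gamma_2\left[74+12X-2X^2+\varepsilon(195+6X+29X^2)\right]+2v^2\gamma_1(1+6\varepsilon),\\
\frac{\dot I_{\rm H}-\dot L_{\rm H}}{Kv^{12}}&=\varepsilon\left\{6\gamma_2+v^2\left[\gamma_2(124+19X+6X^2)+16\gamma_1\right]\right\}.
\end{aligned}$$

We differentiate (4.1) with $v=m_1m_2/L$, use (1.6), and eliminate $v$ in favour of $V$. With $N=32\nu V^8/5$, the result is
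$$\begin{aligned}
\left(\frac{d\ln V}{dt}\right)_{\rm H}&=-\frac{NX^3V^5}{32}\left[\gamma_2+V^2D_7+V^3D_8+\varepsilon\left(\tfrac{27}2\gamma_2+V^2E_7\right)\right],\\
\left(\frac{d\ln\varepsilon}{dt}\right)_{\rm H}&=\frac{NX^3V^5}{32}\left[11\gamma_2+V^2F_7\right],
\end{aligned}\tag{4.2}$$
where
$$\begin{aligned}
D_7&=\tfrac12(1+3X+5X^2)\gamma_2+2\gamma_1,\\
D_8&=C-2X\eta_2+\gamma_2\left(2X_2a_\ell-\tfrac43\Sigma_\ell\right)+\tfrac56\xi_2\Sigma_*+\tfrac14X_2(3\xi_1-2\xi_2)a_*,\\
E_7&=\tfrac14(65+53X+185X^2)\gamma_2+42\gamma_1,\\
F_7&=\tfrac16(90+67X+218X^2)\gamma_2+30\gamma_1 .
\end{aligned}$$
At $\varepsilon=0$, equations (4.2) and (1.6) give the complete 4PN absorption terms for a quasicircular binary with two precessing spins.

### 4.3 TaylorF2

For the configurations of section 1.4, $Y$ is constant up to $O(V^3)$, which suffices at 3.5PN order. Without absorption,
$$\frac{d\ln V}{dt}=N(A_0+\varepsilon A_1),\qquad\frac{d\ln\varepsilon}{dt}=-NA_2,$$
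with
$$\begin{aligned}
A_0&=1-\left(\tfrac{743}{336}+\tfrac{11}4\nu\right)V^2-\tfrac1{12}(113a_\ell-38d_\ell)V^3,\\
A_1&=\tfrac{157}{24}-\left(\tfrac{8851}{336}+\tfrac{1391}{48}\nu\right)V^2-\left(\tfrac{7783}{72}a_\ell-\tfrac{5363}{144}d_\ell\right)V^3,\\
A_2&=\tfrac{19}3-\left(\tfrac{2059}{112}+\tfrac{877}{36}\nu\right)V^2-\left(\tfrac{2677}{36}a_\ell-\tfrac{497}{18}d_\ell\right)V^3 .
\end{aligned}\tag{4.3}$$
The 1PN terms are those of [19], whose harmonic time eccentricity is $e_t^2=\varepsilon[1-(5-2\nu)V^2]$. The spin-orbit terms are the averaged losses of energy and angular momentum of [20], converted with (2.2). Tails are omitted because they combine with absorption only at 4PN order.

Integrating (1.6) along the Newtonian inspiral gives
$$\begin{aligned}
\delta(\boldsymbol\ell\cdot\boldsymbol S_1)&=-\frac{\nu X^3\gamma_2}{32}V^4\left(\tfrac14-\tfrac{23}{56}\varepsilon\right),\\
\delta m_1&=-\frac{\nu X^3\gamma_2}{32}V^7\left(\tfrac17+\tfrac{167}{16}\varepsilon\right).
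\end{aligned}\tag{4.4}$$
The constant masses and spins of the template are the running ones minus (4.4). For circular orbits they are the values as $V\to0$.

The mass drift changes $\ln N$ by $\delta m_1(1/X-1/3)$. The spin drift changes $a_\ell$ and $d_\ell$ in (4.3). Adding these effects to (4.2), we obtain
$$\delta(A_0,A_1,A_2)=-\frac{X^3}{32}\left[\left(1,\tfrac{27}2,11\right)\gamma_2V^5+(\alpha_0,\alpha_1,\alpha_2)V^7\right],$$
where
$$\begin{aligned}
\alpha_0&=\tfrac1{336}(-309+699X+1122X^2)\gamma_2+2\gamma_1,\\
\alpha_1&=\tfrac1{4032}(50301+21062X+234061X^2)\gamma_2+42\gamma_1,\\
\alpha_2&=\tfrac1{1008}(4251+14863X+43886X^2)\gamma_2+30\gamma_1 .
\end{aligned}$$

The equation $d\ln\varepsilon/d\ln V=-A_2/A_0$ then integrates to
$$\begin{aligned}
\ln\frac{\varepsilon}{e_{\rm N}^2}={}&\left(\tfrac{2207}{1008}+\tfrac{125}{36}\nu\right)V^2+\dots\\
&+\frac{X^3}{32}\left\{\tfrac{14}{15}\gamma_2V^5+\left[\frac{12469+10759X+1316X^2}{3528}\gamma_2+\frac{52}{21}\gamma_1\right]V^7\right\},
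\end{aligned}$$
where the dots denote further terms without absorption. This equation defines $e_{\rm N}$.

The absorption part of $N\,dt/d\ln V=1/A_0-\varepsilon A_1/A_0^2$ is
$$\frac{X^3}{32}\left\{\gamma_2V^5+\left[\alpha_0+\left(\tfrac{743}{168}+\tfrac{11}2\nu\right)\gamma_2\right]V^7-e_{\rm N}^2\left(\tfrac{256}{45}\gamma_2V^5+RV^7\right)\right\},$$
with
$$R=\frac{-15382018+55831916X-17701481X^2}{1270080}\gamma_2+\frac{23}{63}\gamma_1 .$$
In the stationary phase approximation, a term $V^n$ in this series contributes
$$\frac{3}{128\nu}\,\frac{40\,V^{n-5}}{(n-5)(n-8)}$$
to the phase. For $n=5$ the second factor is replaced by $-\frac{40}9(1+3\ln V)$. The two eccentric terms have $n=-4/3$ and $n=2/3$. Collecting the four terms gives (1.7).

## 5. Comparison with known limits

**Leading order.** Equations (1.3) give
$$\left(\frac{de^2}{dt}\right)_{\rm H}=\frac{11K}\nu v^{13}j^3\gamma_2\,e^2\left(1+\tfrac32e^2+\tfrac18e^4\right).$$
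This is equation (19b) of [10], averaged over the periastron.

**Circular orbits remain circular.** At $e=0$ we have $U_k=1$ and $W_k=0$, so $\mathcal I_2=\mathcal L_2$ and $\mathcal I_3=\mathcal L_3$ for all masses and spins. We did not impose this condition.

**Aligned spins.** For $Y=1$, the integrands for $\dot L$ and $\dot m_1$ reproduce the fluxes of [7] through relative 1.5PN order, up to total time derivatives. For a test mass on a circular orbit, the $O(v^3)$ coefficient of the normalized horizon flux is
$$\tfrac12+\tfrac{35}6\chi^2-\tfrac14\chi^4+\kappa\left(\tfrac12+\tfrac{13}2\chi^2+3\chi^4\right)+2\chi(1+3\chi^2)B_2,$$
in agreement with [1].

**Inclined, eccentric test-mass orbits.** The Boyer–Lindquist elements $(p,e_D)$ satisfy
$$v^2=p^{-1}\left[1-\frac{3+e_D^2}p\right],\qquad e^2=e_D^2\left[1+\frac{2(1-e_D^2)}p\right].$$
The orbit gains energy at the rate $Kp^{-15/2}(1-e_D^2)^{3/2}$ times
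$$\gamma_2U_6+\frac1p\left[\gamma_2\left(3+43e_D^2+90e_D^4+\tfrac{285}8e_D^6+\tfrac{175}{128}e_D^8\right)+2\gamma_1U_8\right],$$
with $U_k$ evaluated at $e_D$. The part of the square bracket linear in $\chi$ is
$$32\chi Y\left(1+\tfrac{57}4e_D^2+\tfrac{465}{16}e_D^4+\tfrac{355}{32}e_D^6+\dots\right),$$
as in [8].

**The phase of Isoyama and Nakano.** For $e=0$ and $Y=1$, equation (1.7) reproduces their 2.5PN and 3.5PN flux terms. The remainder is the secular term,
$$\frac{3V^2}{128\nu}\,\frac5{336}X^3X_2\,\chi(1+3\chi^2)\,(981+338X).$$
Their TaylorF2 coefficient has $1485+280X$ in place of the last factor.

Our value is also obtained by inserting their own corrections $\delta\mathcal E$ and $\delta\mathcal F_\infty$ into the total energy balance. The derivative of $\delta\mathcal E$ along the inspiral already contains their growth factor. Including that factor a second time accounts for the difference $1485-981$.

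The terms of (1.5) that vanish for aligned spins have not been compared with an independent calculation. The Teukolsky expansions of [9] could test them at $X=1$, and could also fix the $O(e^4)$ term in that limit.
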